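\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{-}

\begin{document}

\title[The boundary determines the canonical JSJ tree]{A short proof that the Bowditch boundary determines the canonical JSJ tree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Haulmark and Hruska proved that the Guirardel--Levitt JSJ tree of a relatively hyperbolic group with connected boundary can be read from the topology of that boundary.
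We give a short proof of their theorem. Cut points and cut pairs are treated together, in the boundary itself, by means of two finiteness lemmas.
The argument needs no relative quasiconvexity, no change of peripheral structure, and no classification of local cut points or of vertex groups.
\end{abstract}

\maketitle

\section{Introduction}

The splittings of a one-ended hyperbolic group over $2$--ended subgroups are visible at infinity: Bowditch built a JSJ tree for them from the local cut points of the Gromov boundary \cite{Bow98}.
For a relatively hyperbolic pair $(G,\bbp)$, Guirardel--Levitt obtained a canonical JSJ tree by algebraic means, as a tree of cylinders \cite{GL11,GL17}.
Haulmark--Hruska showed that this tree is also visible at infinity \cite[Thm.~1.1]{HH}.
The purpose of this article is to give a short proof of their result. As in \cite{HH}, the group $G$ is finitely generated, and nothing further is assumed about the peripheral subgroups.

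\begin{theorem}[Haulmark--Hruska]
\label{thm:main}
Let $(G,\bbp)$ be relatively hyperbolic with connected Bowditch boundary $M$.
The family of all cut points and inseparable exact cut pairs of $M$ is dual to a simplicial tree $T(M)$.
This tree is $G$--equivariantly isomorphic to the canonical JSJ tree of cylinders for splittings of $G$ over elementary subgroups relative to $\bbp$.
In particular, the canonical JSJ tree depends only on the topology of $M$.
\end{theorem}

The oriented edges of $T(M)$ are topologically defined subsets of $M$, and their arrangement in the tree is given by inclusion. The following consequence is therefore immediate.

\begin{corollary}
A homeomorphism between connected Bowditch boundaries induces an isomorphism of the canonical JSJ trees, and this assignment respects composition and identities.
\end{corollary}

The proof in \cite{HH} first passes to the cyclic elements of $M$, using Bowditch's theory of peripheral splittings \cite{Bow01}.
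It then classifies their local cut points, building on Bowditch, Guralnik, and Haulmark \cite{Bow98,Gur,Hau}, and shows that there are finitely many orbits of inseparable exact cut pairs.
These pairs are pinched to points by enlarging the peripheral structure, and a second use of peripheral splittings produces the tree.
The JSJ property is checked for each type of vertex group, with the help of relative quasiconvexity and the theory of quadratically hanging subgroups.
More recently, Haulmark--Manning gave a direct construction of the dual tree for boundaries without cut points \cite{HM}.

We replace these steps by three observations.
First, in any Peano continuum, with or without cut points, forming an exact cut pair defines an equivalence relation whose classes are a null family. This yields all that we need about stabilizers.
Second, an invariant null family of disjoint, noncrossing cut points and cut pairs is automatically dual to a simplicial tree.
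Third, Serre's Lemma lets us check the JSJ property one group element at a time, so the vertex groups never have to be identified.

Apart from standard facts about convergence groups and trees, we quote three results.
Two are also inputs to \cite{HH}: the theorem that $M$ is locally connected with only parabolic cut points (Theorem~\ref{thm:peano}), and the Convergence Group Theorem (Theorem~\ref{thm:cgt}).
The third says that an essential simple closed geodesic on a $2$--orbifold is crossed by another one (Lemma~\ref{lem:orbifold}).
No result of \cite{HH}, \cite{Bow98}, \cite{Gur}, or \cite{Hau} is quoted, and the existence of a JSJ tree is not assumed.

Several ideas are borrowed.
Section~\ref{sec:peano} is a streamlined version of Bowditch's analysis of cut pairs \cite[\S 3]{Bow98}, and the passage to a Fuchsian group in Section~\ref{sec:crossing} is also his idea.
Proposition~\ref{prop:treestocuts} is a form of the separation results in \cite[\S 1]{Bow98} and \cite[\S 6]{HH}.
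The way nullity is played against conical and parabolic points in Lemmas \ref{lem:stabilizer} and~\ref{lem:finite} can be found in \cite[\S 4]{HM}, where a version is also credited to Ha\"issinsky--Paoluzzi--Walsh.
In the absence of cut points, Lemma~\ref{lem:finite} is essentially in \cite[\S 3]{HM}; see \cite{PS,HW} for related simplicial trees.

\subsection{Overview}
Section~\ref{sec:prelim} fixes terminology and records the standard facts we use.
Section~\ref{sec:peano} studies exact cut pairs in an arbitrary Peano continuum, and Section~\ref{sec:boundary} brings in the group.
Section~\ref{sec:dictionary} passes from splittings to families of cuts and back.
In Section~\ref{sec:crossing} we show that a splitting whose cut pair is separable cannot be universally elliptic.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(G,\bbp)$ is relatively hyperbolic with connected boundary $M$.
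If $M$ has at most one point, then $G$ is finite or peripheral and both trees in Theorem~\ref{thm:main} are points.
So we assume that $M$ has more than one point. The members of $\bbp$ are then infinite.

\subsection{The boundary}

Let $X$ be the cusped graph of \cite{GM}, obtained from a Cayley graph of $G$ by attaching a combinatorial horoball to each coset $gP$ with $P\in\bbp$.
It is a connected, locally finite hyperbolic graph with boundary $M$, and $G$ acts on it properly.
We regard $G$ as a set of vertices of $X$. Every other vertex belongs to exactly one horoball, and every edge not incident to $G$ lies in a horoball.
The \emph{limit set} $\Lambda H$ of a subgroup $H$ is its set of accumulation points in $M$.

The action on $M$ is a \emph{convergence action}: every sequence of distinct elements has a subsequence that converges to a constant, uniformly on compact subsets of the complement of some point.
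The following facts are standard \cite{Tuk94,Tuk98,Bow12}.

\begin{enumerate}
\item Every point of $M$ is parabolic or conical, and not both.
The stabilizers of the \emph{parabolic} points are the conjugates of the members of $\bbp$, and the stabilizer of such a point $p$ acts properly and cocompactly on $M\setminus\{p\}$.
A point $x$ is \emph{conical} if there are $g_n\in G$ and points $\alpha\ne\beta$ with $g_nx\to\alpha$ and $g_ny\to\beta$ for all $y\ne x$. In this case $x$ is a limit point of any subgroup containing the $g_n$.
\item An element $g$ of infinite order that fixes no parabolic point is \emph{loxodromic}. It has an attracting fixed point $g^+$ and a repelling fixed point $g^-$, both conical, and $\langle g\rangle$ acts cocompactly on the complement of the \emph{loxodromic pair} $\{g^+,g^-\}$. Two loxodromic pairs are equal or disjoint, and the stabilizer of each is virtually cyclic.
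\item A subgroup $H$ is \emph{elementary} if $\Lambda H$ has at most two points. Then either $H$ is finite, or $\Lambda H$ is a parabolic point, or $\Lambda H$ is a loxodromic pair. If $H$ is nonelementary, then $\Lambda H$ is perfect, and the pairs $(g^+,g^-)$ for loxodromic $g\in H$ are dense in $\Lambda H\times\Lambda H$.
\item We have $\Lambda G=M$. A closed $H$--invariant set with at least two points contains $\Lambda H$. The stabilizer of a set of one or two points is elementary.
\end{enumerate}

Fix a metric on $M$. A family of subsets is \emph{null} if, for each $\epsilon>0$, only finitely many members have diameter at least $\epsilon$.
The translates of a loxodromic pair $z=\{h^+,h^-\}$ form a null family.
Indeed, a geodesic joining the points of $z$ stays a bounded distance from $\langle h\rangle$. So if $gz$ has diameter at least $\epsilon$, the coset $g\langle h\rangle$ meets a finite ball of $X$ that does not depend on $g$.

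The next theorem is due to Bowditch under extra hypotheses on $\bbp$, and to Dasgupta--Hruska in general.

\begin{theorem}[{\cite[Thm.~1.1]{DH}}]
\label{thm:peano}
The connected boundary $M$ is locally connected, and each of its cut points is parabolic.
\end{theorem}

Thus $M$ is a Peano continuum. Connected open subsets of a Peano continuum are arcwise connected. Hence a closed set separates two points of its complement if and only if it meets every arc between them.

\subsection{JSJ decompositions}

We follow \cite{GL17}. An \emph{$(\bbe,\bbp)$--tree} is a simplicial tree on which $G$ acts minimally and without inversions, so that edge stabilizers are elementary and each member of $\bbp$ is \emph{elliptic}, meaning that it fixes a vertex.
Since $G$ is finitely generated, every edge of such a tree lies on the axis of a hyperbolic element.
We use Serre's Lemma in the form that a finitely generated group of elliptic elements is elliptic \cite[\S I.6.5]{Serre}.

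An $(\bbe,\bbp)$--tree is \emph{universally elliptic} if its edge stabilizers are elliptic in all $(\bbe,\bbp)$--trees.
A tree $T$ \emph{dominates} $S$ if the vertex stabilizers of $T$ are elliptic in $S$.
A \emph{JSJ tree} is a universally elliptic tree that dominates all the others.

Edge stabilizers of an $(\bbe,\bbp)$--tree are infinite (see Proposition~\ref{prop:treestocuts}).
Two of them generate an elementary group exactly when they have the same limit set, and the edges with a given limit set form a subtree called a \emph{cylinder}.
The \emph{tree of cylinders} is the bipartite incidence graph of the cylinders and the vertices that lie in at least two cylinders.
Trees that dominate each other have the same tree of cylinders \cite[\S\S 4, 6.1]{GL11}.
The \emph{canonical JSJ tree of cylinders} is the tree of cylinders of any JSJ tree.

\subsection{Nested sets}

Write $A^c$ for the complement of a subset $A$. Two subsets are \emph{nested} if one of $A$, $A^c$ is disjoint from one of $B$, $B^c$.

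\begin{theorem}[{Dunwoody \cite[Thm.~2.1]{Dun}}]
\label{thm:dunwoody}
Let $\mathcal{H}$ be a family of pairwise nested, nonempty subsets of a set, closed under complementation.
Suppose that for all $A,B\in\mathcal{H}$ only finitely many $C\in\mathcal{H}$ satisfy $A\supseteq C\supseteq B$.
Then $\mathcal{H}$ is the set of oriented edges of a tree in which reversal is complementation, and in which $A\supseteq B$ if and only if some oriented geodesic starts with $A$ and ends with $B$.
\end{theorem}

These conditions determine the tree, because distinct edges $A$ and $B$ issue from the same vertex exactly when $B\subsetneq A^c$ with no member of $\mathcal{H}$ strictly in between.

\section{Exact cut pairs in Peano continua}
\label{sec:peano}

In this section $M$ may be any Peano continuum with more than one point. We group the exact cut pairs into classes, show that each large class lies on a circle, and prove that the classes form a null family.

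A \emph{cut pair} is a set of two points, neither of them a cut point, whose complement is disconnected.
A \emph{cut} is a cut pair or a set consisting of one cut point.
The \emph{sides} of a cut $z$ are the components of $M\setminus z$.
Each side $U$ is open and has closure $U\cup z$. It follows that $U^c$ is connected.
A cut pair has finitely many sides, since they all meet the compact set left after deleting disjoint open neighborhoods of its two points.

\begin{lemma}
\label{lem:cross}
Suppose a cut $w$ separates the points of a cut pair $z$. Then $w$ is a cut pair, $z$ separates the points of $w$, and each of $z$ and $w$ has exactly two sides.
\end{lemma}

In this situation we say that $z$ and $w$ \emph{cross}.

\begin{proof}
For each side $U$ of $z$, the connected set $U\cup z$ meets $w$, so $U$ meets $w$.
Hence $z$ has exactly two sides, each containing one point of $w$. By symmetry $w$ has two sides as well.
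\end{proof}

\begin{defn}
Suppose $x$ is not a cut point. Its \emph{valence} is the number of ends of $M\setminus\{x\}$.
Equivalently, it is the supremum of the numbers $k$ such that some punctured neighborhood of $x$ is partitioned into $k$ open sets accumulating at $x$.
If the valence is a finite number $k$, any two such partitions into $k$ sets agree near $x$, as one sees from their common refinement. We call the germs of these sets the \emph{branches} at $x$. A point of valence two is \emph{bivalent}.

Both points of a cut pair with $k$ sides have valence at least $k$. The pair is \emph{exact} if both have valence equal to $k$, so that each side contains exactly one branch at each point. In particular, a cut pair of bivalent points is exact.
An exact cut pair is \emph{inseparable} if no exact cut pair crosses it.
\end{defn}

Write $x\sim y$ if $x=y$ or if $\{x,y\}$ is an exact cut pair.

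\begin{lemma}
\label{lem:classes}
The relation $\sim$ is an equivalence relation on $M$. A class with at least three points consists of bivalent points. Exact cut pairs that cross lie in the same class.
\end{lemma}

\begin{proof}
Let $z=\{x,y\}$ and $z'=\{x',y\}$ be distinct exact cut pairs, and let $k$ be the valence of $y$.
The $k-1$ sides of $z$ that miss $x'$, together with $x$, form a connected set disjoint from $z'$.
So one side of $z'$ contains $k-1$ branches at $y$, and exactness gives $k=2$. Thus $x$, $y$, and $x'$ are bivalent.

Choose sides $U$ of $z$ and $U'$ of $z'$ that contain the same branch at $y$.
The sum modulo $2$ of their indicator functions vanishes near $y$, so it is locally constant on $M\setminus\{x,x'\}$. It takes both values arbitrarily near $x$.
Hence $\{x,x'\}$ is a cut pair of bivalent points, and $x\sim x'$.

Finally, suppose the exact pairs $\{a,b\}$ and $\{c,d\}$ cross. All four points are bivalent by Lemma~\ref{lem:cross}.
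Let $U$ be the side of $\{a,b\}$ containing $c$, and let $V$ be the side of $\{c,d\}$ containing $a$.
The open set $U\cap V$ is nonempty, misses $b$, and has frontier in $\{a,c\}$. So $\{a,c\}$ is a cut pair, and $a\sim c$.
\end{proof}

\begin{lemma}[Classes lie on circles]
\label{lem:circle}
Each class $N$ with at least three points lies on a simple closed curve $J\subseteq M$ such that, for all distinct $x,y\in N$, the two arcs of $J\setminus\{x,y\}$ lie in different sides of $\{x,y\}$.
In particular, two disjoint pairs in $N$ cross if and only if they are linked in $J$.
\end{lemma}

\begin{proof}
Fix distinct $a,b\in N$ and a side $U$ of $\{a,b\}$. Join a point of $U$ to $a$ by an arc in $M\setminus\{b\}$, and to $b$ by an arc in $M\setminus\{a\}$. The union contains an arc from $a$ to $b$ with interior in $U$.
Doing this for both sides gives a simple closed curve $J$.

Say that $J$ \emph{switches} at a bivalent point $x$ if it passes through $x$ from one branch to the other. It switches at $a$.
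Suppose $J$ switches at $x\in N$, and let $y\in N\setminus\{x\}$.
The connected set $J\setminus\{x\}$ meets both sides of $\{x,y\}$. So it contains $y$, and the two arcs of $J\setminus\{x,y\}$ lie in different sides. Thus $J$ switches at $y$.
Taking $x=a$ shows that $J$ switches at every point of $N$, and the lemma follows.
\end{proof}

\begin{lemma}[Classes are null]
\label{lem:null}
The $\sim$--classes form a null family.
\end{lemma}

\begin{proof}
Otherwise there are exact cut pairs $z_n=\{x_n,y_n\}$ in distinct classes with $x_n\to x$ and $y_n\to y\ne x$.
Choose disjoint open sets $A\ni x$ and $B\ni y$. Cover the compact set $(A\cup B)^c$ by connected open sets $C_1,\dots,C_r$ whose closures miss $x$ and $y$, and let $C$ be their union.

For large $n$ we have $x_n\in A\setminus C$ and $y_n\in B\setminus C$.
Then each $C_i$ lies in a side of $z_n$. Each side meets $C$, because it is connected and meets both $A$ and $B$.
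So the sides of $z_n$ correspond to the blocks of a partition of $\{C_1,\dots,C_r\}$.
Choose $m\ne n$ giving the same partition, with $k$ blocks, say.
Numbering the blocks defines locally constant functions $f_m$ on $M\setminus z_m$ and $f_n$ on $M\setminus z_n$ that agree on $C$ and take $k$ values there.

The function equal to $f_m$ on $(A\cup C)\setminus\{x_m\}$ and to $f_n$ on $(B\cup C)\setminus\{y_n\}$ is well defined and locally constant.
So $\{x_m,y_n\}$ is a cut pair with at least $k$ sides. Both of its points have valence $k$, so it is exact. Thus $z_m$ and $z_n$ lie in the same class, a contradiction.
\end{proof}

\section{Exact cut pairs in the Bowditch boundary}
\label{sec:boundary}

We return to the boundary $M$ of $(G,\bbp)$. The goal of this section is Proposition~\ref{prop:Z}, which describes the family of cuts in Theorem~\ref{thm:main}.

\begin{lemma}[Loxodromic cut pairs]
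\label{lem:loxexact}
If a loxodromic pair $\{h^+,h^-\}$ disconnects $M$, then it is an exact cut pair.
\end{lemma}

\begin{proof}
Conical points are not cut points by Theorem~\ref{thm:peano}, so $\{h^+,h^-\}$ is a cut pair.
After passing to a power, $h$ preserves each side $U$. Then $\langle h\rangle$ acts cocompactly on $U$, so there is a continuum $C\subset U$ that meets $hC$ and whose translates cover $U$.
The sets $\bigcup_{n\ge m}h^nC$ are connected and shrink to $h^+$ as $m\to\infty$. Each contains all points of $U$ close enough to $h^+$.
So each side contributes just one to the valence of $h^+$. The same holds at $h^-$.
\end{proof}

\begin{lemma}[Stabilizers]
\label{lem:stabilizer}
Let $N$ belong to a $G$--invariant null family of pairwise disjoint sets, and suppose $N$ has at least two points. Then $\Lambda\Stab(N)=\overline{N}$.
\end{lemma}

\begin{proof}
Let $Q=\Stab(N)$. The closed invariant set $\overline{N}$ contains $\Lambda Q$, so it suffices to show that each $x\in N$ lies in $\Lambda Q$.
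If $x$ is parabolic, this holds because disjointness gives $\Stab(x)\le Q$.
If $x$ is conical, take a sequence $(g_n)$ as in the definition. The diameters of the sets $g_nN$ are bounded away from zero, so after passing to a subsequence these sets coincide.
The elements $g_1^{-1}g_n\in Q$ then show that $x\in\Lambda Q$.
\end{proof}

By Lemmas \ref{lem:null} and~\ref{lem:stabilizer}, a class $N$ with at least three points has perfect closure.
Let $J$ be the curve given by Lemma~\ref{lem:circle}, and call the components of $J\setminus\overline{N}$ the \emph{gaps} of $N$.
Since $\overline{N}$ is perfect, the closures of the gaps are pairwise disjoint arcs. Like any family of disjoint arcs in a circle, they are a null family.

\begin{defn}
A family of cuts of $M$ is \emph{admissible} if it is $G$--invariant and null, and its members are pairwise disjoint and do not cross.
\end{defn}

\begin{proposition}
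\label{prop:Z}
The family $Z$ of all cut points and inseparable exact cut pairs of $M$ is admissible. Each member of $Z$ is the limit set of its stabilizer.
\end{proposition}

\begin{proof}
Let $z$ be an inseparable exact cut pair, contained in the class $N$. If $z\ne N$, then by Lemma~\ref{lem:circle} one arc of $J\setminus z$ misses $N$, so $z$ bounds a gap.
Hence the inseparable exact cut pairs are pairwise disjoint. They are null, because the classes are null and so are the gaps of each class.
Lemma~\ref{lem:stabilizer} now shows that each is the limit set of its stabilizer.
The same is true of cut points by Theorem~\ref{thm:peano}. The remaining conditions hold by definition.
\end{proof}

\section{Elementary splittings and families of cuts}
\label{sec:dictionary}

In this section we obtain cuts from a tree, and a tree from an admissible family of cuts. In both directions we keep track of which elements are hyperbolic.

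\subsection{From trees to cuts}

\begin{proposition}
\label{prop:treestocuts}
Let $e$ be an edge of an $(\bbe,\bbp)$--tree $S$, with stabilizer $G_e$.
\begin{enumerate}
\item\label{item:cut} The limit set $\Lambda G_e$ is a cut point or an exact cut pair. In particular, $G_e$ is infinite.
\item\label{item:axis} If $g$ is hyperbolic in $S$ and its axis contains $e$, then $g$ is loxodromic and $\Lambda G_e$ separates $g^+$ from $g^-$.
\item\label{item:nocross} For any edge $e'$ of $S$, the cuts $\Lambda G_e$ and $\Lambda G_{e'}$ do not cross.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=\Lambda G_e$. Choose any vertex $v$ of $S$, and for each $P\in\bbp$ a vertex $v_P$ fixed by $P$.
Define an equivariant map $\phi$ from the vertices of $X$ to those of $S$ by sending $g\in G$ to $gv$, and sending the remaining vertices of the horoball over $gP$ to $gv_P$.
Let $X^+$ and $X^-$ be the preimages of the two components of $S$ minus the open edge $e$. Let $M^+$ and $M^-$ be their sets of accumulation points in $M$. These are closed sets that cover $M$.

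An edge of $X$ joining $X^+$ to $X^-$ must be incident to $G$.
The edges incident to $G$ fall into finitely many $G$--orbits, and each of them spans a finite path in $S$. So those whose path contains $e$ fall into finitely many $G_e$--orbits, and they accumulate only on $z$.
Now let $\xi\in M^+\cap M^-$, and take $x_n^\pm\in X^\pm$ converging to $\xi$. A geodesic from $x_n^+$ to $x_n^-$ contains an edge joining $X^+$ to $X^-$, and by hyperbolicity these edges converge to $\xi$. Thus $\xi\in z$.
It follows that $M\setminus z$ is the disjoint union of the open sets $M^+\setminus z$ and $M^-\setminus z$.

Let $g$ be as in (\ref{item:axis}). It has infinite order and fixes no parabolic point, so it is loxodromic.
Its fixed points are not in $z$. Otherwise $z=\{g^+,g^-\}$, and a power of $g$ would lie in $G_e$.
For large $n$, the edge $e$ separates $g^nv$ from $g^{-n}v$. So one fixed point of $g$ lies in $M^+\setminus z$ and the other in $M^-\setminus z$, which proves (\ref{item:axis}).

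Such an element $g$ exists, so $M\setminus z$ is disconnected. Hence $z$ is nonempty, and it is a cut point or a loxodromic pair. Lemma~\ref{lem:loxexact} gives (\ref{item:cut}).

For (\ref{item:nocross}), take $v$ to be an endpoint of $e'$. Then $\phi(G_{e'})=\{v\}$, so $\Lambda G_{e'}$ is contained in $M^+$ or in $M^-$.
If it crossed $z$, then by Lemma~\ref{lem:cross} the two sets $M^\pm\setminus z$ would be the sides of $z$, and it would meet both.
\end{proof}

\subsection{From cuts to trees}

Let $\cZ$ be an admissible family. A cut \emph{separates $A$ from $B$} if it misses $A\cup B$ and none of its sides meets both $A$ and $B$.

\begin{lemma}[Finite separation]
\label{lem:finite}
Suppose each of $A,B\subset M$ either has at least two points or consists of one parabolic point. Then only finitely many members of $\cZ$ separate $A$ from $B$.
\end{lemma}

\begin{proof}
Suppose that distinct cuts $w_1,w_2,\ldots\in\cZ$ do so. By nullity we may assume that they converge to a point $\xi$.
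Choose $x\in A$ and $y\in B$ so that each is either different from $\xi$ or parabolic.
We claim that $\xi$ is parabolic. This is clear if $\xi\in\{x,y\}$.
Otherwise, every arc from $x$ to $y$ meets all the $w_n$ and therefore contains $\xi$. So $\xi$ is a cut point, and Theorem~\ref{thm:peano} proves the claim.

At most one $w_n$ contains $\xi$, and each of the others separates $\xi$ from $x$ or from $y$. So we may assume that every $w_n$ separates $\xi$ from $x$.
Let $P=\Stab(\xi)$, and let $K\subset M\setminus\{\xi\}$ be a compact set whose $P$--translates cover $M\setminus\{\xi\}$.
Choose $p_n\in P$ such that $p_nw_n$ meets $K$.
Since $w_n\to\xi$, the elements $p_n$ leave every finite subset of $P$, and properness gives $p_nx\to\xi$.

The cut $p_nw_n$ separates $\xi$ from $p_nx$, so it meets any given connected neighborhood of $\xi$ once $n$ is large.
Thus the distances from $\xi$ to $p_nw_n$ are positive and tend to zero.
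It follows that infinitely many of the cuts $p_nw_n$ are distinct. Since they all meet $K$, their diameters are eventually bounded away from zero. This contradicts nullity.
\end{proof}

A \emph{halfspace} of $\cZ$ is a side of a member of $\cZ$, or the complement of such a side.
Every halfspace contains a side, and its frontier is the cut it comes from. The sides are the open halfspaces.

\begin{proposition}
\label{prop:cutstotrees}
The halfspaces of $\cZ$ satisfy the hypotheses of Theorem~\ref{thm:dunwoody}. The resulting \emph{dual tree} $T(\cZ)$, which is a point if $\cZ=\emptyset$, has the following properties.
\begin{enumerate}
\item\label{item:bipartite} It is bipartite, one class of vertices is identified with $\cZ$, and the edges issuing from $z\in\cZ$ are the sides of $z$.
\item\label{item:hyperbolic} If a member of $\cZ$ separates the fixed points of a loxodromic element $g$, then $g$ is hyperbolic in $T(\cZ)$.
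\item\label{item:EPtree} It is an $(\bbe,\bbp)$--tree.
\end{enumerate}
\end{proposition}

\begin{proof}
Two halfspaces of the same cut are nested.
If $z,w\in\cZ$ are distinct, then $w$ lies in one side $U$ of $z$, and $z$ lies in one side $V$ of $w$.
The connected set $U^c$ contains $z$ and misses $w$, so $U^c\cap V^c=\emptyset$.
Each halfspace of $z$ or its complement lies in $U^c$, and likewise for $w$ and $V^c$. So all halfspaces are pairwise nested.

Given halfspaces $A$ and $B$, choose sides $U\subseteq A^c$ and $V\subseteq B$.
If $A\supseteq C\supseteq B$, then the frontier of $C$ separates $U$ from $V$. By Lemma~\ref{lem:finite} there are finitely many possible frontiers. Each gives at most two choices for $C$, namely the side containing $V$ and the complement of the side containing $U$.
Thus Theorem~\ref{thm:dunwoody} applies.

(\ref{item:bipartite})
Let $U$ and $U'$ be distinct sides of $z$. A halfspace between $U'$ and $U^c$ has $z$ in its frontier, so it is a halfspace of $z$, and it equals $U'$ or $U^c$.
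Hence all sides of $z$ issue from one vertex, which we call $z$. No other edge issues from this vertex, since no halfspace is disjoint from all sides of $z$.
Exactly one orientation of each edge is an open set, so each edge has exactly one endpoint in $\cZ$.

(\ref{item:hyperbolic})
Let $U$ be the side containing $g^+$ of a cut that separates $g^+$ from $g^-$. For large $n$ we have $g^n\overline{U}\subset U$, so $g^nU\subsetneq U$.
Thus an oriented geodesic starts with $U$ and ends with the different edge $g^nU$. It follows that $g$ is hyperbolic and that its axis contains the edge $U$.

(\ref{item:EPtree})
There are no inversions by (\ref{item:bipartite}). Each edge stabilizer preserves a cut and so is elementary.
Given a side $U$, some loxodromic $g$ has $g^+\in U$ and $g^-\notin\overline{U}$. So every edge lies on an axis, and the action is minimal.

Let $p$ be a parabolic point. If $p$ lies in some $z\in\cZ$, then $\Stab(p)$ fixes the vertex $z$, by disjointness.
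Otherwise, orient each edge by its halfspace containing $p$. No two edges point away from each other, since disjoint halfspaces cannot both contain $p$.
There is no oriented ray $A_0\supsetneq A_1\supsetneq\cdots$, since it would give infinitely many cuts separating $p$ from a side contained in $A_0^c$, contrary to Lemma~\ref{lem:finite}.
So all edges point toward one vertex, and $\Stab(p)$ fixes it.
\end{proof}

\begin{defn}
The tree $T(M)$ of Theorem~\ref{thm:main} is the dual tree $T(Z)$ of the family $Z$ in Proposition~\ref{prop:Z}.
\end{defn}

\section{Crossing splittings}
\label{sec:crossing}

The main result of this section is Proposition~\ref{prop:crossing}, which shows that the cuts of a universally elliptic tree all belong to $Z$. It relies on two facts from dimension two.

\begin{theorem}[Convergence Group Theorem \cite{Tuk88,Gab,CJ}]
\label{thm:cgt}
Every convergence action on the circle is topologically conjugate to the action at infinity of a proper isometric action on $\Hyp^2$.
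\end{theorem}

Suppose a group $Q$ acts properly and isometrically on $\Hyp^2$. An \emph{axis} is the invariant line of a translation or glide reflection in $Q$. It is \emph{simple} if none of its $Q$--translates crosses it.

\begin{lemma}
\label{lem:orbifold}
If the limit set of $Q$ is the whole circle, then every simple axis $\gamma$ is crossed by a simple axis.
\end{lemma}

\begin{proof}
We use the following fact \cite[Lem.~5.3]{Gui}, \cite[Lem.~5.11]{GL17}. In a compact hyperbolic $2$--orbifold with geodesic boundary, possibly with mirrors, every simple closed geodesic not contained in the boundary is crossed by another simple closed geodesic. Here simple means that the lifts are disjoint or equal.
The same then holds for the convex core of any finitely generated discrete group, since replacing cusps by geodesic boundary affects neither simplicity nor crossing.

To reduce to this case, choose any axis $\alpha$ crossing $\gamma$.
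The translates of $\alpha$ and $\gamma$ form a locally finite graph in $\Hyp^2$ with compact quotient. Let $Y$ be the component containing $\gamma$.
Its stabilizer $Q_0$ acts properly and cocompactly on $Y$, so it is finitely generated. Both $\alpha$ and $\gamma$ are axes of $Q_0$, so $\gamma$ is not in the boundary of the convex core.
Hence some $b\in Q_0$ has an axis $\beta$ that crosses $\gamma$ and is simple for $Q_0$.

The graph $Y$ contains a $b$--periodic path, which has the same ends as $\beta$.
If $k\in Q$ and $k\beta$ crosses $\beta$, then this path meets its $k$--translate, so $k\in Q_0$. Therefore $\beta$ is simple for $Q$.
\end{proof}

\begin{proposition}
\label{prop:crossing}
If $S$ is a universally elliptic $(\bbe,\bbp)$--tree, then $\Lambda G_e\in Z$ for every edge $e$ of $S$.
\end{proposition}

\begin{proof}
Suppose $z=\Lambda G_e$ is not in $Z$. By Proposition~\ref{prop:treestocuts}, it is an exact cut pair crossed by another exact cut pair, and it is the fixed pair of a loxodromic element $h\in G_e$.
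We will find an $(\bbe,\bbp)$--tree in which $h$ is hyperbolic.
By Lemma~\ref{lem:classes}, the two crossing pairs lie in one class $N$. Let $J$ be its curve, and let $Q=\Stab(N)$. Then $h\in Q$ and $\Lambda Q=\overline{N}$.

By Lemma~\ref{lem:circle}, the group $Q$ preserves the linking of pairs in $N$, and by continuity it preserves linking in $\overline{N}$.
So it permutes the pairs that bound gaps, as these are the pairs linked with no others.
Collapsing the closure of each gap to a point turns $J$ into a circle $\Sigma$, which is an equivariant quotient of $\overline{N}$.
The convergence property passes to this quotient, and the limit set is all of $\Sigma$.
By Theorem~\ref{thm:cgt}, we may identify $\Sigma$ with the boundary of $\Hyp^2$ so that $Q$ acts properly and isometrically on $\Hyp^2$.

An element of $Q$ has an axis exactly when it is loxodromic in $M$ and its fixed pair does not bound a gap.
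In that case neither fixed point is an endpoint of a gap, since the other endpoint would be fixed too.
Consequently two axes cross if and only if the corresponding loxodromic pairs are linked in $J$.
In particular $h$ has an axis $\gamma$, which is simple by Proposition~\ref{prop:treestocuts}(\ref{item:nocross}).
Lemma~\ref{lem:orbifold} gives a simple axis $\beta$ crossing $\gamma$. Let $w\subset\overline{N}$ be its loxodromic pair.

The pair $w$ is linked with $z$, so it is a limit of pairs in $N$ that cross $z$. Every arc joining the points of $z$ meets all of these pairs, and hence meets $w$.
Thus $w$ separates the points of $z$. It is an exact cut pair by Lemma~\ref{lem:loxexact}, and $w\subset N$ by Lemma~\ref{lem:classes}.

Suppose $gw$ crosses $w$ for some $g\in G$. Then $gw\subset N$ by Lemma~\ref{lem:classes}, so $g\in Q$. But then $g\beta$ crosses $\beta$, which is impossible.
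The translates of a loxodromic pair are pairwise disjoint and null, so the orbit $Gw$ is admissible.
By Proposition~\ref{prop:cutstotrees}, the element $h\in G_e$ is hyperbolic in the $(\bbe,\bbp)$--tree $T(Gw)$. This contradicts universal ellipticity.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions \ref{prop:Z} and~\ref{prop:cutstotrees}, $T=T(M)$ is an $(\bbe,\bbp)$--tree. We show that it is a JSJ tree and that it is its own tree of cylinders.

\emph{The tree $T$ is universally elliptic.}
It suffices to show that $\Stab(z)$ is elliptic in every $(\bbe,\bbp)$--tree $S$, for each $z\in Z$.
If $z$ is a cut point, its stabilizer is conjugate to a member of $\bbp$.
Otherwise, by Proposition~\ref{prop:Z}, some loxodromic element $h$ with fixed pair $z$ generates a finite index subgroup of $\Stab(z)$.
If $h$ were hyperbolic in $S$, then Proposition~\ref{prop:treestocuts} and Lemma~\ref{lem:cross} would give an exact cut pair crossing $z$. So $h$ is elliptic, and hence so is $\Stab(z)$.

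\emph{The tree $T$ dominates every universally elliptic tree $S$.}
Let $H$ be a vertex stabilizer of $T$.
If $g$ is hyperbolic in $S$, then by Propositions \ref{prop:treestocuts} and~\ref{prop:crossing} it is loxodromic and a member of $Z$ separates its fixed points. So $g$ is hyperbolic in $T$ by Proposition~\ref{prop:cutstotrees}(\ref{item:hyperbolic}).
Therefore all elements of $H$ are elliptic in $S$, and by Serre's Lemma so are all its finitely generated subgroups.

If $H$ is elementary, it is finitely generated or fixes a parabolic point, so it is elliptic in $S$.
Otherwise $H$ contains a nonelementary subgroup $H_0$ generated by two loxodromic elements. Since $H_0$ fixes no edge, it fixes exactly one vertex of $S$.
For each $g\in H$, the elliptic group $\langle H_0,g\rangle$ must fix that same vertex. So $H$ is elliptic in $S$.

\emph{The tree $T$ is its own tree of cylinders.}
The stabilizer of an edge at $z\in Z$ is infinite by Proposition~\ref{prop:treestocuts} and lies in the elementary group $\Stab(z)$, so its limit set is $z$.
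Thus the cylinders are the stars of the vertices in $Z$.
A vertex in $Z$ lies in one cylinder only. Every other vertex has at least two neighbors by minimality, unless $T$ is a point, and so it lies in at least two cylinders.
Sending each $z\in Z$ to its star therefore identifies $T$ equivariantly with its tree of cylinders.
\end{proof}

We close by checking that $T(M)$ has the description given in \cite[\S 8]{HH}. This is not needed for the proof above.

\begin{remark}[Pieces]
Call two points of $M\setminus\bigcup Z$ equivalent if no member of $Z$ separates them, that is, if they lie in the same halfspaces. A \emph{piece} is the closure of an equivalence class with at least two points.
We claim that the vertices of $T(M)$ outside $Z$ correspond to the pieces, and that $z\in Z$ is adjacent to a piece exactly when it is contained in it. This is clear if $Z$ is empty, so assume it is not.

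By Lemma~\ref{lem:finite}, the halfspaces containing a class with at least two points all point toward one vertex, just as in the proof of Proposition~\ref{prop:cutstotrees}(\ref{item:EPtree}). This vertex is not in $Z$, since the class lies in a side of each $z\in Z$.

Conversely, let $v\notin Z$ be a vertex, and let $C$ be the intersection of the closures of the halfspaces pointing toward $v$.
Then $C$ is closed and $G_v$--invariant, contains the neighbors of $v$, and misses all other members of $Z$. In particular $C\supseteq\Lambda G_v$.
The group $G_v$ contains infinite edge stabilizers with different limit sets, so $\Lambda G_v$ is perfect, and it contains every neighbor of $v$.
Since $\bigcup Z$ is countable, $\Lambda G_v\setminus\bigcup Z$ is dense in $\Lambda G_v$.
Hence $C\setminus\bigcup Z$ is an infinite equivalence class, and the members of $Z$ in its closure are exactly the neighbors of $v$.
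\end{remark}

\end{document}
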